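\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rf}{\mathsf{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title[Integral Forms in Finite and Affine Type]
{The Integral Forms of $\U^{+}$\\ in Finite and Affine Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\Z[q,q^{-1}]$-forms of the positive part of a quantized
enveloping algebra of finite or affine type that are closed under the product
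and the coproduct. Each of them has an integral PBW basis.
\end{abstract}
\maketitle

\section{Introduction}

A quantized enveloping algebra $\U$ can be specialized at a root of unity only
after a form over $\A=\Z[q,q^{-1}]$ has been chosen, and the result depends on
the choice.

Two forms are in common use: Lusztig's form, generated by divided powers
\cite{L}, and the form of De Concini and Kac \cite{DK}.
In affine type, an integral PBW basis of the former was obtained by Beck, Chari
and Pressley in the simply-laced case \cite{BCP}, by Akasaka in type
$A_{2}^{(2)}$ \cite{Ak}, and by Beck and Nakajima in general \cite{BN}.
The latter was studied by Beck and Kac \cite{BK}.
Recently Jiang and Jing compared two particular forms in the twisted case
\cite{JJ}.

Each of these works starts from a given form. Here we find all the forms of the
positive part $\U^{+}$, in finite and in affine type. To our knowledge this has
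not been done before, even in type $A_{2}$.

To state the results, let $r:\U^{+}\to\U^{+}\otimes\U^{+}$ be Lusztig's twisted
coproduct and $(\cdot,\cdot)$ the inner product on $\U^{+}$ (see Section 2).

\begin{defn}
Let $R$ be $\A$ or a localization of $\A$ at a prime of height one.
A lattice in $\U^{+}$ is the $R$-span of a homogeneous $\Q(q)$-basis.
A form over $R$ is a lattice $H$ which is a subalgebra with $1$ and satisfies
$r(H)\subset H\otimes H$. It is normalized if $H\cap\Q(q)e_{i}=Re_{i}$ for all $i$.
\end{defn}

Any form becomes normalized after rescaling the $e_{i}$.

Let $\Phi$ be the set of positive real roots. Put $\hat\Phi=\Phi$ in finite type
and $\hat\Phi=\Phi\sqcup\{\delta\}$ in affine type, with a convex order as in
Section 3. For $\beta\in\Phi$, let $\U^{+}(\beta)$ be the algebra generated by
the root vector $E_{\beta}$. Let $\U^{+}(\delta)=\Sym(\oplus_{n\geq1}V_{n})$ be
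the algebra generated by the imaginary root vectors, where $V_{n}$ has weight
$n\delta$.

\begin{thm}\label{thm-pbw}
For every form $H$, the ordered multiplication
$\bigotimes_{\rho\in\hat\Phi}(H\cap\U^{+}(\rho))\to H$ is an isomorphism.
Thus every form has an integral PBW basis.
\end{thm}

For $m\geq1$, let $\pi$ be the $m$-th cyclotomic polynomial, $R_{m}$ the
localization of $\A$ at $(\pi)$, and $\zeta$ the image of $q$ in the residue
field. Let $\F_{m}$ be the set of normalized forms over $R_{m}$.
For $\beta\in\Phi$, let $\ell_{\beta}$ be the order of $\zeta^{(\beta,\beta)}$.

\begin{defn}
A datum $\dd$ over $R_{m}$ consists of integers $t_{\beta}$ $(\beta\in\Phi)$,
a subset $S$ of $\{\beta\in\Phi\mid\ell_{\beta}>1\}$ and, in affine type,
$R_{m}$-lattices $M_{n}\subset V_{n}$ $(n\geq1)$. Its generators are
\[
X_{\beta}=\pi^{-t_{\beta}}E_{\beta}\ \ (\beta\in\Phi),\qquad
\pi^{-1}X_{\beta}^{\ell_{\beta}}\ \ (\beta\in S),
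\]
and the elements of the $M_{n}$. We denote by $H(\dd)$ the $R_{m}$-span of the
ordered products of generators.

The dual datum $\dd^{\vee}$ is obtained as follows. Replace $t_{\beta}$ by
$-t_{\beta}$ if $\ell_{\beta}>1$ and by $-1-t_{\beta}$ if $\ell_{\beta}=1$.
Replace $S$ by its complement in $\{\beta\mid\ell_{\beta}>1\}$, and $M_{n}$ by
its dual lattice.
\end{defn}

\begin{thm}\label{thm-main}
Let $\U$ be of finite or affine type.
\begin{itemize}
\item[(1)] Localization is a bijection from the set of normalized forms over
$\A$ onto $\prod_{m\geq1}\F_{m}$.
\item[(2)] Every form over $R_{m}$ is equal to $H(\dd)$ for a unique datum $\dd$.
\item[(3)] $H(\dd)$ is a form if and only if $(XY,Z)\in R_{m}$ whenever $X,Y$ are
generators of one of $\dd,\dd^{\vee}$ and $Z$ is a generator of the other.
\end{itemize}
\end{thm}

We then solve the conditions in (3). Call $m$ \emph{regular} if
$\ell_{\alpha_{i}}>|a_{ij}|$ for all $i\neq j$, and every $\ell_{\alpha_{i}}$ is
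at least $2$ in finite type and at least $3$ in affine type.
All but finitely many $m$ are regular. For $w$ in the Weyl group $W$, set
$\Phi(w)=\{\beta\in\Phi\mid w^{-1}\beta<0\}$.

\begin{thm}\label{thm-finite}
Let $\U$ be of finite type. Let $\mathcal{B}$ be the set of alcoves of the
arrangement $\{\beta(x)\in\Z\}_{\beta\in\Phi}$ that lie in the box
$0<\alpha_{i}(x)<1$.
\begin{itemize}
\item[(1)] Each of $\F_{1}$ and $\F_{2}$ is in bijection with $\mathcal{B}$.
For $m=1$, the alcove containing $x$ corresponds to
$t_{\beta}=\lfloor\beta(x)\rfloor$.
\item[(2)] If $m$ is regular, then $\F_{m}$ is in bijection with $W$. The element
$w$ corresponds to $t_{\beta}=0$, $S=\Phi(w)$, and inclusion of forms
corresponds to the weak order.
\end{itemize}
In particular, in types $A,D,E$ the normalized forms over $\Z[q,q^{-1}]$ are
parametrized by $\mathcal{B}\times\mathcal{B}\times\prod_{m\geq3}W$.
\end{thm}

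At a regular $m$, the forms of De Concini--Kac and of Lusztig are the two ends
$w=1$ and $w=w_{0}$ of the weak order.

In affine type the imaginary root vectors give further freedom.
In rank two, define disjoint sets of positive integers by
\begin{align*}
A_{1}^{(1)}:&\quad N_{1}=\{n\mid\zeta^{2n}=1\},&
N_{2}&=\{n\mid\zeta^{2n}=-1\},\\
A_{2}^{(2)}:&\quad N_{1}=\{n\mid\zeta^{4n}=1\},&
N_{2}&=\{n\mid\zeta^{2n}+\zeta^{-2n}=(-1)^{n}\}.
\end{align*}

\begin{thm}\label{thm-rank2}
Let $\U$ be of type $A_{1}^{(1)}$ or $A_{2}^{(2)}$ and let $m$ be regular.
Then $\F_{m}$ is in inclusion-preserving bijection with the set of pairs
$(S,J)$, where $S\subset\Phi$ and $J\subset N_{1}\cup N_{2}$, of the following
kinds:
\begin{itemize}
\item[(1)] $S=\Phi(w)$ for some $w\in W$, and $J\cap N_{1}=\emptyset$;
\item[(2)] $S=\Phi\setminus\Phi(w)$ for some $w\in W$, and $J\supset N_{1}$;
\item[(3)] $S=\{\beta\mid\beta<\delta\}$ or $S=\{\beta\mid\beta>\delta\}$, and
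$J$ is arbitrary.
\end{itemize}
\end{thm}

Thus a single root of unity already carries uncountably many forms.
Lusztig's form corresponds to $(\Phi,N_{1})$, so it is not maximal when
$N_{2}\neq\emptyset$.

In simply-laced affine type, let $\fn$ be the positive part of the affine Lie
algebra over $\Q(\zeta)$, with its contravariant bilinear form. Let $C(z)$ be
the Cartan matrix of the underlying finite type with its diagonal entries
replaced by $z+z^{-1}$.

\begin{thm}\label{thm-ade}
Let $\U$ be of type $A_{l}^{(1)}$, $D_{l}^{(1)}$ or $E_{l}^{(1)}$ and let
$m\geq3$ be odd. An element of $\F_{m}$ is given by the following independent
choices:
\begin{itemize}
\item[(1)] a subspace $\fm\subset\fn$, graded by the root lattice, such that both
$\fm$ and $\fm^{\perp}$ are Lie subalgebras;
\item[(2)] for each $n\geq1$ not divisible by $m$, a $\Q(\zeta)$-subspace of the
cokernel of $C(\zeta^{n})$.
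\end{itemize}
\end{thm}

Theorem \ref{thm-main} holds for every $m$ and every finite or affine type.
Outside the cases of Theorems \ref{thm-finite}--\ref{thm-ade}, we have not
reduced its conditions to a combinatorial list. We do not treat indefinite type.

The main input is the orthogonality of the PBW decomposition
\cite{L,BCP,Ak,Da2,BN}. The operation of Section 6 is an integral version of the
reflection of braided Hopf algebras, due to Heckenberger and Schneider
\cite{HS2}; see also \cite{BLS}. Theorem \ref{thm-finite} (2) resembles their
classification of homogeneous coideal subalgebras by $W$ \cite{HS1}, although
the objects are different. Condition (1) of Theorem \ref{thm-ade} is the
coisotropy condition familiar from the quantum duality principle \cite{CG}.
The general problem goes back to the classification of Hopf orders of prime rank
by Tate and Oort \cite{TO}.

The paper is arranged in the following way.

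Sections 2 and 3 collect the known facts on the inner product and the root
vectors. In Section 4, we prove Theorem \ref{thm-pbw} and reduce the problem to
the rings $R_{m}$. Section 5 completes the proof of Theorem \ref{thm-main}.

In Section 6, we produce new forms from old ones by the braid group action.
Section 7 deals with finite type and Section 8 with affine type.

\section{Notation}

Let $(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix of
finite or affine type, with root lattice $Q$. We normalize the invariant form on
$Q$ so that the $(\alpha_{i},\alpha_{i})/2$ are coprime positive integers.
We set $K=\Q(q)$, $q_{\beta}=q^{(\beta,\beta)/2}$ and $q_{i}=q_{\alpha_{i}}$.
In type $A_{2}^{(2)}$, our $q$ is the $q_{1}$ of \cite{Ak}.

Let $e_{i},f_{i},k_{i}^{\pm1}$ be the usual generators of $\U$, and write $|x|$
for the weight of a homogeneous element $x$. We multiply in
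$\U^{+}\otimes\U^{+}$ by
$(x\otimes y)(x'\otimes y')=q^{(|y|,|x'|)}xx'\otimes yy'$.
Then $r$ is the algebra homomorphism with $r(e_{i})=e_{i}\otimes1+1\otimes e_{i}$.
The inner product is the symmetric bilinear form with
\[
(1,1)=1,\qquad (e_{i},e_{j})=\delta_{ij}(1-q_{i}^{-2})^{-1},\qquad
(x,yz)=(r(x),y\otimes z).
\]
The same formulas define a form on the free algebra on the $e_{i}$, and $\U^{+}$
is the quotient by its radical \cite[1.2, 33.1]{L}.

Let $T_{i}$ be the automorphism $T''_{i,1}$ of \cite[37.1.3]{L}. In particular,
$T_{i}(f_{i})=-k_{i}^{-1}e_{i}$ and $T_{i}(k_{i})=k_{i}^{-1}$.
Let $\ast$ be the anti-involution fixing the $e_{i}$ and $f_{i}$. It is an
isometry of $\U^{+}$, and $\ast T_{i}=T_{i}^{-1}\ast$.
Let $\partial_{i}$ and $\partial_{i}'$ be the adjoints of the right and the left
multiplication by $e_{i}$, respectively. They commute with each other.

\begin{prop}\label{prop-L}\cite[3.1.6, 38.1, 38.2]{L}
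\begin{itemize}
\item[(1)] For $x\in\U^{+}$, we have
$[x,f_{i}]=q_{i}^{-1}(\partial_{i}(x)k_{i}-k_{i}^{-1}\partial_{i}'(x))$.
\item[(2)] $T_{i}$ restricts to an isometric isomorphism of algebras
$\ker\partial_{i}'\to\ker\partial_{i}$.
\item[(3)] The multiplications $K[e_{i}]\otimes\ker\partial_{i}'\to\U^{+}$ and
$\ker\partial_{i}\otimes K[e_{i}]\to\U^{+}$ are isometric isomorphisms.
\end{itemize}
\end{prop}

For a lattice $H$, let $H^{\vee}=\{x\mid(x,H)\subset R\}$ be its dual.
For a lattice in a non-degenerate subspace, the dual is taken inside that
subspace.

\begin{lem}\label{lem-dual}
A lattice $H$ is a form if and only if $H$ and $H^{\vee}$ are subalgebras with
$1$. In particular, if $H$ is a form, so are $H^{\vee}$ and $\ast(H)$.
\end{lem}
\begin{proof}
Under either condition the part of $H$ of weight $0$ is $R$.
The inclusion $r(H)\subset H\otimes H$ says that $(r(x),y\otimes z)=(x,yz)$ lies
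in $R$ for all $x\in H$ and $y,z\in H^{\vee}$.
\end{proof}

\begin{defn}
Let $L$ be the form generated over $R$ by the divided powers $e_{i}^{(n)}$.
When $R$ is local, let $D$ be the form generated by the $e_{i}$.
\end{defn}

The local rings $R$ are discrete valuation rings, so $D$ is indeed a lattice.
It is the smallest normalized form.

\section{Root Vectors}

In finite type, fix a reduced word $(i_{1},\dots,i_{N})$ for $w_{0}$.
In affine type, fix a doubly infinite reduced sequence $(i_{k})_{k\in\Z}$ as in
\cite[Section 3]{BN}, reindexed as below. We set
\begin{align*}
\beta_{k}&=s_{i_{1}}\cdots s_{i_{k-1}}(\alpha_{i_{k}}),&
E_{\beta_{k}}&=T_{i_{1}}^{-1}\cdots T_{i_{k-1}}^{-1}(e_{i_{k}})&&(k\geq1),\\
\beta_{k}&=s_{i_{0}}\cdots s_{i_{k+1}}(\alpha_{i_{k}}),&
E_{\beta_{k}}&=T_{i_{0}}\cdots T_{i_{k+1}}(e_{i_{k}})&&(k\leq0).
\end{align*}
In affine type, the $\beta_{k}$ with $k\geq1$ are the elements of $\Phi$ with
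positive classical part, and those with $k\leq0$ are the others. In rank two the
sequence alternates. We order $\hat\Phi$ by
\[
\beta_{1}<\beta_{2}<\cdots<\delta<\cdots<\beta_{-1}<\beta_{0}.
\]
The algebra $\U^{+}(\delta)$ is the one denoted by $\U^{+}(0)$ in \cite{Ak}.

\begin{prop}\label{prop-root}\cite[40.2]{L}\cite{BCP,Ak,Da2,BN}
\begin{itemize}
\item[(1)] The ordered multiplication
$\bigotimes_{\rho\in\hat\Phi}\U^{+}(\rho)\to\U^{+}$ is an isometric isomorphism.
The product of the factors with $\rho\neq\beta_{1}$ is $\ker\partial_{i_{1}}'$.
\item[(2)] $E_{\beta}^{(n)}\in L$, and
$(E_{\beta}^{(n)},E_{\beta}^{(n)})=\prod_{s=1}^{n}(1-q_{\beta}^{-2s})^{-1}$.
\item[(3)] $\U^{+}(\delta)$ is the symmetric algebra of a graded subspace
$V=\oplus_{n\geq1}V_{n}$. The spaces $\Sym^{k}V$ are mutually orthogonal, and for
$u_{a},v_{a}\in V$,
\[
(u_{1}\cdots u_{k},v_{1}\cdots v_{k})
=\sum_{\sigma\in\mathfrak{S}_{k}}\prod_{a}(u_{a},v_{\sigma(a)}).
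\]
\end{itemize}
\end{prop}

\begin{lem}\label{lem-convex}
For each $\rho\in\hat\Phi$ there is a linear form $\varphi_{\rho}$ on $Q$ that is
negative on $\{\sigma\in\hat\Phi\mid\sigma<\rho\}$, zero on $\rho$, and positive
on $\{\sigma\in\hat\Phi\mid\sigma>\rho\}$.
\end{lem}
\begin{proof}
Let $\rho=\beta_{k}=w(\alpha_{i_{k}})$, with $w$ as in the definition of
$\beta_{k}$. Consider the sum of the coefficients of the $\alpha_{j}$,
$j\neq i_{k}$, in $w^{-1}\nu$. This function of $\nu$ works if $k\geq1$, and its
negative works if $k\leq0$. For $\rho=\delta$, take the negative of the height
of the classical part.
\end{proof}

\section{Construction of Basis}

Up to Lemma \ref{lem-generic}, $R$ is the localization of $\A$ at a prime $(\pi)$
of height one.

\begin{lem}\label{lem-split}
Let $H$ be a lattice in an orthogonal sum $A\oplus B$ of finite-dimensional
non-degenerate spaces. Let $\Lambda$ be a lattice in $A$ such that
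$\Lambda\subset H$ and $\Lambda^{\vee}\subset H^{\vee}$. Then
\[
H=\Lambda\oplus(H\cap B),\qquad H^{\vee}=\Lambda^{\vee}\oplus(H^{\vee}\cap B),
\]
and $H\cap B$ is dual to $H^{\vee}\cap B$.
\end{lem}
\begin{proof}
The $A$-component of $x\in H$ pairs integrally with $\Lambda^{\vee}$, so it lies
in $\Lambda$. This gives the first equality. The rest follows by taking duals.
\end{proof}

\begin{prop}\label{prop-factor}
Let $H$ be a form, and set $H(\rho)=H\cap\U^{+}(\rho)$. Then $H$ is the ordered
product of the $H(\rho)$, and $H(\rho)^{\vee}=H^{\vee}(\rho)$.
\end{prop}
\begin{proof}
We prove both statements in weight $\nu\neq0$, for $H$ and $H^{\vee}$ together,
by induction on the height of $\nu$.

By Proposition \ref{prop-root} (1), $\U^{+}_{\nu}$ is an orthogonal sum
$A\oplus B$. Here $A$ is spanned by the ordered products involving at least two
different $\rho$, and $B=\oplus_{\rho}\U^{+}(\rho)_{\nu}$.
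No two elements of $\hat\Phi$ are proportional, so $B$ has at most one nonzero
summand.

Let $\Lambda\subset A$ be spanned by the ordered products whose factors lie in
the $H(\rho)$. These factors have smaller height. By the induction hypothesis
and the isometry, $\Lambda^{\vee}$ is spanned by the ordered products whose
factors lie in the $H^{\vee}(\rho)$. Since $H$ and $H^{\vee}$ are subalgebras,
$\Lambda\subset H$ and $\Lambda^{\vee}\subset H^{\vee}$.
Now apply Lemma \ref{lem-split}.
\end{proof}

\begin{lem}\label{lem-generic}
If $q$ is not a root of unity in $R/\pi R$, then $L$ is the only normalized form
over $R$.
\end{lem}
\begin{proof}
All $1-q^{n}$ with $n\neq0$ are units. Hence $D=L$, and the dual of a normalized
form is normalized. So every normalized form lies between $L$ and $L^{\vee}$,
and it suffices to show $L=L^{\vee}$.

Otherwise, let $\nu=\sum\nu_{i}\alpha_{i}$ have minimal height with
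$L_{\nu}\neq L^{\vee}_{\nu}$. By Proposition \ref{prop-root} (2),
$L(\beta)=L^{\vee}(\beta)$ for $\beta\in\Phi$. By Proposition \ref{prop-factor},
the type is affine and $\nu$ is a multiple of $\delta$.

Choose $x\in L_{\nu}\setminus\pi L_{\nu}$ with $(x,L)\subset\pi R$.
The inner product on $L/\pi L$ is non-degenerate in smaller heights, so
$r(x)\equiv x\otimes1+1\otimes x$ modulo $\pi$. Let $\gamma$ be the antipode of
$L$. It is given by $\gamma(e_{i})=-e_{i}$ and
$\gamma(yz)=q^{(|y|,|z|)}\gamma(z)\gamma(y)$.
Then $\gamma(x)\equiv-x$, so $\gamma^{2}(x)\equiv x$.
But $\gamma^{2}$ acts on $L_{\nu}$ as $q^{c}$, where
\[
c=(\nu,\nu)-\sum_{i}\nu_{i}(\alpha_{i},\alpha_{i})<0.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pbw} and Theorem \ref{thm-main} (1)]
A finitely generated reflexive $\A$-module is projective, since $\A$ has global
dimension $2$, and is therefore free \cite{Sw}. It is the intersection of its
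localizations at the primes of height one.

If $H$ is a form over $\A$, the weight spaces of $H\cap\U^{+}(\rho)$ are
reflexive. So the map in Theorem \ref{thm-pbw} is a map of free modules. By
Proposition \ref{prop-factor} it is bijective at every prime of height one,
hence bijective.

A form over $\A$ is determined by its localizations. Conversely, suppose given a
normalized form $H_{\mathfrak p}$ for each prime $\mathfrak p$ of height one.
It contains the subalgebra generated by the $e_{i}$, and is contained in the
dual of the subalgebra generated by the $(1-q_{i}^{-2})e_{i}$.
In a fixed weight, both bounds equal the localization of $L$ for all but
finitely many $\mathfrak p$. By \cite[VII, \S4.3]{Bo},
$H=\bigcap_{\mathfrak p}H_{\mathfrak p}$ has finitely generated reflexive weight
spaces, and its localizations are the $H_{\mathfrak p}$.
The inclusions $HH\subset H$ and $r(H)\subset H\otimes H$ hold at each
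$\mathfrak p$, so $H$ is a normalized form.

By Lemma \ref{lem-generic}, there is a choice only when $\mathfrak p$ is
generated by a cyclotomic polynomial.
\end{proof}

\section{Key Proposition}

From now on $R=R_{m}$, and $v$ is the $\pi$-adic valuation. Note that
$\Q\subset R$, and that $v(1-q^{n})\leq1$ for $n\neq0$.
By a \emph{form of} $\U^{+}(\rho)$ we mean a lattice in $\U^{+}(\rho)$ such that
both it and its dual are subalgebras with $1$.

\begin{lem}\label{lem-real}
Let $\beta\in\Phi$ and $\ell=\ell_{\beta}$. The forms of $\U^{+}(\beta)$ are
$R[X]$ and, if $\ell>1$, also $R[X,\pi^{-1}X^{\ell}]$, where
$X=\pi^{-t}E_{\beta}$ and $t\in\Z$.
If $\ell=1$, duality replaces $t$ by $-1-t$. If $\ell>1$, it replaces $t$ by
$-t$ and exchanges the two kinds.
\end{lem}
\begin{proof}
Write the lattice as $\oplus_{n}R\pi^{-a_{n}}X^{n}$ with $a_{0}=a_{1}=0$, and set
$X'=X/(X,X)$. By Proposition \ref{prop-root} (2), the dual is
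$\oplus_{n}R\pi^{-b_{n}}(X')^{n}$ with $a_{n}+b_{n}=c_{n}$. Here $c_{n}=0$ if
$\ell=1$, and $c_{n}=\lfloor n/\ell\rfloor$ if $\ell>1$.

The lattice is a form if and only if both $a$ and $b$ are superadditive. In that
case $a_{n+n'}=a_{n}+a_{n'}$ whenever $c_{n+n'}=c_{n}+c_{n'}$.
For $\ell=1$ this gives $a=0$. For $\ell>1$ it gives
$a_{n}=a_{\ell}\lfloor n/\ell\rfloor$, and $a_{\ell}\in\{0,1\}$ because
$a_{\ell},b_{\ell}\geq0$. These sequences do define forms.
Finally, $v((E_{\beta},E_{\beta}))$ is $-1$ if $\ell=1$ and $0$ otherwise.
\end{proof}

\begin{lem}\label{lem-imag}
The forms of $\U^{+}(\delta)$ are the $\Sym M$, where $M=\oplus M_{n}$ is a
lattice in $V$. We have $(\Sym M)^{\vee}=\Sym M^{\vee}$.
\end{lem}
\begin{proof}
The last equality follows from Proposition \ref{prop-root} (3), because
$\Q\subset R$. So $\Sym M$ is a form.

Let $H$ be any form and put $M=H\cap V$. We show by induction on $n$ that
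$H=\Sym M$ and $H^{\vee}=\Sym M^{\vee}$ in weight $n\delta$. It suffices to apply
Lemma \ref{lem-split} with $B=V_{n}$, taking for $A$ and $\Lambda$ the parts of
weight $n\delta$ in $\Sym^{\geq2}V$ and $\Sym^{\geq2}M$.
\end{proof}

These lemmas and Proposition \ref{prop-factor} prove Theorem \ref{thm-main} (2).
With Proposition \ref{prop-root} (1), they also show that
$H(\dd)^{\vee}=H(\dd^{\vee})$ for every datum. Hence the condition in Theorem
\ref{thm-main} (3) is necessary. The next proposition finishes the proof of that
theorem.

\begin{prop}\label{prop-key}
If $\dd$ satisfies the condition in Theorem \ref{thm-main} (3), then $H=H(\dd)$
is a form.
\end{prop}
\begin{proof}
By Lemma \ref{lem-dual}, we must show that $H$ and $H^{\vee}$ are closed under
multiplication. We treat products of total weight $\nu$ by induction on the
height of $\nu$. By symmetry it is enough to carry out the induction step for
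$H$. The induction hypothesis for $H^{\vee}$ implies that
$r(x)\in H\otimes H$ for all $x\in H$ of height smaller than that of $\nu$.

\emph{Step 1.} Let $x,y\in H$ and $x',y'\in H^{\vee}$ be homogeneous of nonzero
weights, with $|xy|=|x'y'|=\nu$. Then
\[
(xy,x'y')=(r(x)r(y),x'\otimes y').
\]
The right hand side is an $R$-linear combination of terms
$(x_{1}y_{1},x')(x_{2}y_{2},y')$ with $x_{a},y_{a}\in H$, $|x_{1}y_{1}|=|x'|$ and
$|x_{2}y_{2}|=|y'|$. These two weights have smaller height than $\nu$, so
$x_{1}y_{1}$ and $x_{2}y_{2}$ lie in $H$. Hence $(xy,x'y')\in R$.

\emph{Step 2.} Let $X,Y$ be generators of $\dd$ with $|XY|=\nu$.
The module $H^{\vee}_{\nu}$ is spanned by generators of $\dd^{\vee}$ and by
products $x'y'$ as above. By the assumption and Step 1, $XY$ pairs integrally
with all of them. So $XY\in H$.

\emph{Step 3.} Let $X\in\U^{+}(\rho)$ be a generator of $\dd$, and let $y\in H$
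with $|Xy|=\nu$. We show $Xy\in H$ by induction on $\rho$. This is legitimate
because only finitely many $\rho$ can occur for a given $\nu$.

We may assume that $y=Yy'$ is an ordered product of generators whose first
factor is $Y\in\U^{+}(\sigma)$. If $\rho\leq\sigma$, then $Xy$ is an ordered
product and lies in $H$.

Let $\rho>\sigma$. We have $XY\in H$, by Step 2 if $y'=1$ and by the induction on
the height otherwise. Expand $XY$ in ordered products of generators.
Since $\varphi_{\rho}(|XY|)<0$, Lemma \ref{lem-convex} shows that each of them
has the shape $X'z$, where $z\in H$ and $X'\in\U^{+}(\rho')$ is a generator with
$\rho'<\rho$. Then $zy'\in H$ by the induction on the height, and
$X'(zy')\in H$ by the induction on $\rho$. Hence $Xy\in H$.

\emph{Step 4.} Let $x,y\in H$ have nonzero weights with sum $\nu$. We may assume
$x=Xx'$, with $X$ a generator and $x'\in H$. Then $x'y\in H$ by the induction on
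the height, and $xy\in H$ by Step 3.
\end{proof}

\section{Reflections}

Let $i=i_{1}$. For a form $H$, set
\[
H_{i}=H\cap K[e_{i}],\qquad H'=H\cap\ker\partial_{i}'.
\]
By Propositions \ref{prop-root} (1) and \ref{prop-factor}, we have $H=H_{i}H'$,
and the corresponding factors of $H^{\vee}$ are $H_{i}^{\vee}$ and $(H')^{\vee}$.

\begin{defn}
We set $\Rf_{i}(H)=T_{i}(H')\,H_{i}^{\vee}$.
\end{defn}

\begin{prop}\label{prop-refl}
$\Rf_{i}$ is a bijection from the set of forms onto itself.
\end{prop}
\begin{proof}
By Proposition \ref{prop-L} ((2), (3)), $\Rf_{i}(H)$ is a lattice whose dual is
$\Rf_{i}(H^{\vee})$. To see that it is a form, it therefore suffices to prove,
for every $H$, that $\Rf_{i}(H)$ is a subalgebra. This amounts to
$yz\in\Rf_{i}(H)$ for $y\in H_{i}^{\vee}$ and $z\in T_{i}(H')$.

For homogeneous $z$, put $\ad(z)=e_{i}z-q^{(\alpha_{i},|z|)}ze_{i}$.
Let $x\in\ker\partial_{i}'$ be homogeneous and $z=T_{i}(x)$. Apply $T_{i}$ to
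Proposition \ref{prop-L} (1) and multiply by $k_{i}$ on the left. We get
\[
\ad(z)=q_{i}\,q^{(\alpha_{i},|z|)}\,T_{i}(\partial_{i}x).
\]
Suppose $ce_{i}^{a}\in H_{i}^{\vee}$, where $c\in K$. Right multiplication by this
element preserves $H^{\vee}$, so $c\,\partial_{i}^{a}$ preserves $H$, and hence
$H'$. Therefore $c\ad^{a}$ preserves $T_{i}(H')$.

Now let $z\in T_{i}(H')$ be homogeneous, and consider the linear map
\[
K[e_{i}]\otimes K[e_{i}]\to\U^{+},\qquad
e_{i}^{a}\otimes e_{i}^{b}\mapsto q^{b(\alpha_{i},|z|)}\ad^{a}(z)\,e_{i}^{b}.
\]
It carries left multiplication by $r(e_{i})$ to left multiplication by $e_{i}$,
so it sends $r(y)$ to $yz$. By the preceding paragraph it sends
$H_{i}^{\vee}\otimes H_{i}^{\vee}$ into $\Rf_{i}(H)$. Since
$r(y)\in H_{i}^{\vee}\otimes H_{i}^{\vee}$, we obtain $yz\in\Rf_{i}(H)$.

Finally, $\ast\Rf_{i}(H)=H_{i}^{\vee}\,T_{i}^{-1}(\ast H')$. It follows that
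$\ast\Rf_{i}$ is an involution, so $\Rf_{i}$ is bijective.
\end{proof}

Consider the shifted sequence $i'_{k}=i_{k+1}$. In finite type we complete it to
a reduced word for $w_{0}$. Its last root vector is $e_{i}$, and its other
factors are the $T_{i}(\U^{+}(\rho))$ with $\rho\neq\beta_{1}$.
Thus $\Rf_{i}$ dualizes the first factor of $H$, moves it to the end, and applies
$T_{i}$ to the remaining factors.

\begin{lem}\label{lem-reg}
Let $m$ be regular and let $H\in\F_{m}$.
\begin{itemize}
\item[(1)] $D\subset H\subset D^{\vee}$, and $t_{\beta}=0$ for all $\beta$.
\item[(2)] If $S$ contains every simple root, then $H\supset L$ and $S=\Phi$.
If $S$ contains no simple root, then $H\subset L^{\vee}$ and $S=\emptyset$.
\item[(3)] $\Rf_{i}$ permutes $\F_{m}$. With respect to the shifted sequence, the
set attached to $\Rf_{i}(H)$ is
$s_{i}(S\setminus\{\alpha_{i}\})\cup(\{\alpha_{i}\}\setminus S)$.
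\end{itemize}
\end{lem}
\begin{proof}
(1) The $(e_{j},e_{j})$ are units, so $H^{\vee}$ is normalized. Hence both $H$ and
$H^{\vee}$ contain $D$.

The denominators in the formulas for the $T_{j}^{\pm1}$ are units, since $m$ is
regular. So these automorphisms preserve the $R$-subalgebra of $\U$ generated by
all $e_{j},f_{j},k_{j}^{\pm1}$. As the $q_{j}-q_{j}^{-1}$ are units, this
subalgebra has a triangular decomposition and meets $\U^{+}$ in $D$.
Thus $E_{\beta}\in D$, which gives $t_{\beta}\geq0$ and $-t_{\beta}\geq0$.

(2) By (1) and Lemma \ref{lem-real}, $\beta\in S$ if and only if $H$ contains all
the $E_{\beta}^{(n)}$. This proves the first assertion. The second is its dual.

(3) By (1), a form is normalized if and only if all its $t_{\beta}$ vanish.
Now use the description of $\Rf_{i}$ given before the lemma.
\end{proof}

In particular, $L$ has $S=\Phi$, while $L^{\vee}$ and $D$ have $S=\emptyset$.

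\section{Classification I}

In this section $\U$ is of finite type.

\begin{proof}[Proof of Theorem \ref{thm-finite} (1)]
Let $m=1$. Then all $\ell_{\beta}$ equal $1$, and a datum is a family
$(t_{\beta})$. The generators of the dual datum are the
$\pi^{1+t_{\beta}}E_{\beta}$.

The ordered monomials in the $E_{\beta}$ form a basis of $L$. Modulo $\pi$, the
$E_{\beta}$ become root vectors of the Lie algebra. Let $\gamma=\alpha+\beta$
with $\alpha,\beta,\gamma\in\Phi$. The coefficient of $E_{\gamma}$ in
$E_{\alpha}E_{\beta}$ is $0$ if $\alpha<\beta$. It is a unit if $\alpha>\beta$,
because the bracket of the two root vectors is nonzero. In the latter case
$v((E_{\alpha}E_{\beta},E_{\gamma}))=-1$.

So the conditions of Theorem \ref{thm-main} (3) read
\[
t_{\alpha}+t_{\beta}\leq t_{\alpha+\beta}\leq t_{\alpha}+t_{\beta}+1
\qquad(\alpha,\beta,\alpha+\beta\in\Phi).
\]
By Shi's theorem (\cite[Theorem 5.2]{Sh}, in the form stated in \cite[\S2]{At}),
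the integer solutions are exactly the families
$t_{\beta}=\lfloor\beta(x)\rfloor$ with $x$ in an alcove. The form is normalized
if and only if all $t_{\alpha_{i}}$ vanish, that is, the alcove lies in the box.

Let $m=2$. Order $I$, and let $\varepsilon:Q\times Q\to\{\pm1\}$ be
bimultiplicative, with
$\varepsilon(\alpha_{i},\alpha_{j})=(-1)^{(\alpha_{i},\alpha_{j})}$ for $i<j$ and
$\varepsilon(\alpha_{i},\alpha_{j})=1$ for $i\geq j$. On the free algebra, define
a bijection $\omega$, semilinear for $q\mapsto-q$, by
\[
\omega(e_{i})=e_{i},\qquad\omega(xy)=\varepsilon(|x|,|y|)\,\omega(x)\omega(y).
\]
The inner product of two words is a sum over the permutations carrying one to
the other. Each inverted pair of letters $i,j$ contributes a factor
$q^{(\alpha_{i},\alpha_{j})}$. Hence $(\omega x,\omega y)$ is obtained from $(x,y)$
by $q\mapsto-q$. So $\omega$ descends to $\U^{+}$, and by Lemma \ref{lem-dual} it
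exchanges $\F_{1}$ and $\F_{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite} (2)]
By Lemma \ref{lem-reg} (1), $H\in\F_{m}$ is determined by $S$, and inclusion of
forms corresponds to inclusion of sets. Comparing the PBW bases of $H$ and $D$,
we find
\[
\sum_{\nu}\operatorname{length}(H_{\nu}/D_{\nu})\,e^{\nu}
=\Big(\sum_{\nu}\dim\U^{+}_{\nu}\,e^{\nu}\Big)
\sum_{\beta\in S}\sum_{k\geq1}e^{k\ell_{\beta}\beta}.
\]
Therefore $S$ does not depend on the reduced word, and Lemma \ref{lem-reg} (3)
applies to every $i\in I$.

Recall that $\Phi(s_{i}w)=\{\alpha_{i}\}\cup s_{i}\Phi(w)$ whenever
$\alpha_{i}\notin\Phi(w)$. Starting from $D$ and applying reflections, we obtain
a form with $S=\Phi(w)$ for every $w$.

Conversely, we show by induction on $|S|$ that $S$ has this shape. If
$S\neq\emptyset$, it contains a simple root $\alpha_{i}$ by Lemma \ref{lem-reg}
(2). The set attached to $\Rf_{i}(H)$ is $s_{i}(S\setminus\{\alpha_{i}\})$.
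It equals some $\Phi(w)$ by induction, and it does not contain $\alpha_{i}$.
Hence $S=\Phi(s_{i}w)$.

In types $A,D,E$ every $m\geq3$ is regular. So the last statement of the theorem
follows from Theorem \ref{thm-main} (1).
\end{proof}

\section{Classification II}

In this section $\U$ is of affine type and $m$ is regular.
Write $D_{n}=D\cap V_{n}$ and $L_{n}=L\cap V_{n}$.
By Lemma \ref{lem-reg} (1), we only have to consider the data with
\[
t_{\beta}=0,\qquad D_{n}\subset M_{n}\subset D_{n}^{\vee}.\tag{$\star$}
\]
This class is closed under duality, and all its generators lie in $D^{\vee}$.
We call the generators $E_{\beta}$ \emph{small} and the others \emph{large}.
Up to a unit, the large real generator attached to $\beta\in S$ is
$E_{\beta}^{(\ell_{\beta})}$.

\begin{lem}\label{lem-large}
For a datum satisfying $(\star)$, it suffices to check the condition of Theorem
\ref{thm-main} (3) when $X,Y,Z$ are all large and at least two of them are real.
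\end{lem}
\begin{proof}
If $Z$ is small, then $Z\in D$ and $XY\in D^{\vee}$. If $X$ and $Y$ are small, then
$XY\in D$ and $Z\in D^{\vee}$. In both cases $(XY,Z)\in R$.

The weight $\mu$ of a large generator satisfies $\zeta^{2(\mu,\alpha)}=1$ for all
$\alpha\in Q$. A real root $\beta$ does not, since $\ell_{\beta}\geq3$.
So $|XY|\neq|Z|$ if exactly one of the three generators is small.

Let all three be large. If exactly one is real, then again $|XY|\neq|Z|$.
If none is real, then $(XY,Z)=0$ by Proposition \ref{prop-root} (3).
\end{proof}

Assume from now on that the type is $A_{l}^{(1)},D_{l}^{(1)},E_{l}^{(1)}$ or
$A_{2}^{(2)}$. In the first three cases, put $c=1$ and $C_{n}=C(q^{n})$.
In the last, put $c=2$ and $C_{n}=q^{2n}+q^{-2n}-(-1)^{n}$.

Let $P_{j,n}$ be the integral imaginary root vectors of \cite{BCP,Ak}, where $j$
runs over the classical simple roots. Define $p_{j,n}$ by
\[
P_{j}(u)=\sum_{n\geq0}P_{j,n}u^{n}=\exp\sum_{n\geq1}p_{j,n}u^{n}/n.
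\]
In the simply-laced case we adjust the signs so that $p_{j,n}$ specializes to
$h_{j}\otimes t^{n}$ at $q=1$. We use the following facts.
\begin{itemize}
\item[(a)] The $p_{j,n}$ form a basis of $L_{n}$. This follows from the integral
PBW theorem of \cite{BCP} and \cite[Theorem 8.14]{Ak}, since $\Q\subset R$.
\item[(b)] $(q^{cn}-q^{-cn})p_{j,n}\in D$. Indeed, up to units, the non-constant
coefficients of $P_{j}(q^{c}u)/P_{j}(q^{-c}u)$ are $q$-commutators of real root
vectors \cite{BCP,Ak}; now take the logarithm.
\item[(c)] Up to a unit of $R$, the Gram matrix of the $p_{j,n}$ is
$C_{n}/(q^{cn}-q^{-cn})$.
\end{itemize}
For (c) in the simply-laced case, see \cite{Da1}. In type $A_{2}^{(2)}$,
\cite[Lemma 6.11]{Ak} says that the coefficients of $u^{n}$ in
$P(q^{2}u)/P(q^{-2}u)$ and in $P(u)$ have inner product $[2n+1]$.
By Proposition \ref{prop-root} (3), this means
\[
\exp\sum_{n\geq1}(q^{2n}-q^{-2n})(p_{n},p_{n})\frac{u^{n}}{n^{2}}
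=\frac{1+u}{(1-q^{2}u)(1-q^{-2}u)},
\]
and (c) follows by taking the logarithm.

\begin{lem}\label{lem-disc}
\begin{itemize}
\item[(1)] If $\zeta^{2cn}=1$, then $D_{n}=L_{n}^{\vee}=\pi L_{n}$.
\item[(2)] Otherwise $D_{n}=L_{n}$, and $D_{n}^{\vee}/D_{n}$ is isomorphic to the
cokernel of $C_{n}$ evaluated at $q=\zeta$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Here $C_{n}$ is invertible modulo $\pi$, so $L_{n}^{\vee}=\pi L_{n}$ by (c).
We have $\pi L_{n}\subset D_{n}$ by (b), and $D_{n}\subset L_{n}^{\vee}$.

(2) The first statement follows from (a) and (b). By (c),
$D_{n}^{\vee}/D_{n}$ is the cokernel of $C_{n}$ over $R$. It remains to see that
this cokernel is killed by $\pi$. We have $C_{n}=(q^{cn}+q^{-cn})-\Gamma$, where
$\Gamma$ is a symmetric integer matrix, hence diagonalizable.
Since $\zeta^{2cn}\neq1$, the function $q^{cn}+q^{-cn}-\lambda$ has at most a
simple zero at $\zeta$ for every constant $\lambda$. The claim follows.
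\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rank2}]
Here $\dim V_{n}=1$. By Lemma \ref{lem-disc}, $D_{n}^{\vee}/D_{n}$ has length $1$
for $n\in N_{1}\cup N_{2}$ and vanishes otherwise. So a datum satisfying
$(\star)$ is a pair $(S,J)$, where $J=\{n\mid M_{n}\neq D_{n}\}$.
Duality replaces $S$ and $J$ by their complements in $\Phi$ and
$N_{1}\cup N_{2}$. The forms $L$ and $L^{\vee}$ correspond to $(\Phi,N_{1})$ and
$(\emptyset,N_{2})$.

The same description holds for all shifts of the sequence $(i_{k})$. Indeed, the
isometry $T_{i}:\ker\partial_{i}'\to\ker\partial_{i}$ respects the intersections
with $L$ and with $D$.

Encode $S$ by the sequence $(g_{k})_{k\in\Z}$ of zeros and ones defined as
follows. For $k\geq1$, $g_{k}=1$ if and only if $\beta_{k}\in S$. For $k\leq0$,
$g_{k}=1$ if and only if $\beta_{k}\notin S$.
By Section 6, the bijection $\Rf_{i_{1}}$ replaces $(g_{k})$ by $(g_{k+1})$ and
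leaves $J$ unchanged. So we may shift $g$ in either direction when deciding
whether a pair defines a form.

\emph{Suppose that $g$ is not constant.} After a shift, $g_{0}\neq g_{1}$.
After passing to the dual, $g_{0}=1$ and $g_{1}=0$, so that $S$ contains no simple
root. If the pair defines a form $H$, then $H\subset L^{\vee}$ by Lemma
\ref{lem-reg} (2). That is, $S=\emptyset$ and $J\subset N_{2}$.

Conversely, let $\dd=(\emptyset,J)$ with $J\subset N_{2}$. By Lemma
\ref{lem-large}, the only case to check is that $X,Y$ are large real generators
of $\dd^{\vee}$ and $Z\in M_{n}$. Then $XY\in L$ and $Z\in L^{\vee}$, so
$(XY,Z)\in R$. The shifts of these pairs and their duals are the pairs (1) and
(2).

\emph{Suppose that $g$ is constant.} By duality we may assume
$S=\{\beta\mid\beta<\delta\}$. Then $\varphi_{\delta}$ is negative on the weights
of the large real generators of $\dd$, positive on those of $\dd^{\vee}$, and zero
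on $\delta$. So $|XY|\neq|Z|$ for every triple in Lemma \ref{lem-large}.
Hence every $J$ gives a form, and we obtain the pairs (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ade}]
Here $\ell_{\beta}=m$ for all $\beta$. We use the quantum Frobenius homomorphism
$\Fr:L\to U(\fn)$, which vanishes on $\pi L$
\cite[35.1, 41.1]{L}\cite{Mc}\cite[Section 9]{CP}. It satisfies
\[
\Fr(E_{\beta}^{(ma)})=x_{\beta}^{a}/a!,\qquad
\Fr(p_{j,ma})=m\,h_{j}\otimes t^{a},
\]
where $x_{\beta}$ is a root vector. It kills $E_{\beta}^{(n)}$ and $p_{j,n}$ when
$m\nmid n$. Thus it sends each ordered monomial in the $E_{\beta}^{(n)}$ and the
$p_{j,n}$ either to $0$ or to a nonzero multiple of an ordered monomial of
$U(\fn)$, and the nonzero images are linearly independent.

Consider a datum satisfying $(\star)$. By Lemma \ref{lem-disc} (2), the $M_{n}$
with $m\nmid n$ amount to the choices in (2). For $m\mid n$, Lemma
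\ref{lem-disc} (1) shows that $M_{n}$ amounts to a subspace of $L_{n}/\pi L_{n}$,
which $\Fr$ identifies with the root space of weight $(n/m)\delta$.
Hence $S$ and the $M_{n}$ with $m\mid n$ amount to an arbitrary graded subspace
\[
\fm=\bigoplus_{\beta\in S}\Q(\zeta)x_{\beta}\oplus\bigoplus_{m\mid n}\Fr(M_{n})
\subset\fn.
\]
By Proposition \ref{prop-root} (2) and (c), the form $\pi(\cdot,\cdot)$ is
$R$-valued on $RE_{\beta}^{(m)}$ and on $L_{n}$ for $m\mid n$. Its reduction is a
nonzero multiple of the contravariant form on the corresponding root space.
In particular, the dual datum gives $\fm^{\perp}$.

Let $X,Y,Z$ be a triple as in Lemma \ref{lem-large} with $|XY|=|Z|$. Two of the
three weights lie in $mQ$, hence so does the third. So the $M_{n}$ with
$m\nmid n$ are subject to no condition, and $X,Y,Z\in L$.

If $X$ precedes $Y$, then $XY$ is an ordered product and $(XY,Z)=0$.
Otherwise, expand $XY$ in the ordered basis of $L$ and apply $\Fr$. The component
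of $\Fr(X)\Fr(Y)$ in $\fn$, with respect to the ordered basis of $U(\fn)$, is
$[\Fr X,\Fr Y]$. By orthogonality, $\pi(XY,Z)$ lies in $R$, and it reduces to a
nonzero multiple of the contravariant pairing of $[\Fr X,\Fr Y]$ with $\Fr Z$.

The conditions of Theorem \ref{thm-main} (3) therefore say exactly that
$[\fm,\fm]$ is orthogonal to $\fm^{\perp}$ and that
$[\fm^{\perp},\fm^{\perp}]$ is orthogonal to $\fm$. This is condition (1).
\end{proof}

\end{document}
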